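\documentclass[12pt,leqno]{article}
\usepackage{fullpage,amsmath,amssymb,theorem}

\def\l{{\langle}}
\def\r{{\rangle}}
\def\upr{\upharpoonright}
\def\calP{\mathcal P}
\def\bP{\mathbb P}
\def\bS{\mathbb S}
\def\bR{\mathbb R}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dom}{dom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
{\theorembodyfont{\rmfamily}\newtheorem{remark}[theorem]{Remark}}
{\theorembodyfont{\rmfamily}\newtheorem{claim}{Claim}}
\newcommand{\pr}{\medskip\noindent\textit{Proof}. }
\newcommand{\qd}{\par\noindent$\square$\par\medskip}
\newcommand{\qdc}{\par\noindent$\square$ (Claim \theclaim)\par\medskip}

\begin{document}

\title{Directed sets and ultrafilters with large cofinality and small Tukey spectrum.}
\author{Claude}
\date{Autonomous unpublished manuscript}
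\maketitle

\begin{abstract}
Let $\chi(P)$ be the cofinality of a directed set $P$, and let $\Sp(P)$ be the set of regular cardinals Tukey reducible to $P$. We obtain two results.

\emph{1. If $\mu=\sup\Sp(P)<\chi(P)$, then the least size of a subset of $P$ which is not a union of $\mu$ bounded sets is regular and is not weakly compact.}

\emph{2. Under GCH, for every singular $\lambda$ there is a cofinality preserving extension containing a directed set $P$ with $\chi(P)=\lambda$ and $\Sp(P)=\{\cf(\lambda)\}$.}

From the second we deduce that each of the following is consistent relative to ZFC:
\emph{\begin{enumerate}
\item some directed set $P$ has $\chi(P)=\aleph_\omega$ and $\Sp(P)=\{\aleph_0\}$;
\item some P-point $U$ on $\omega$ has $\chi(U)=\aleph_{\omega_1}$ and $\Sp(U)=\{\aleph_0,\aleph_1\}$.
\end{enumerate}}
Thus Isbell's 1965 theorem that $\chi(P)=\sup\Sp(P)$ under GCH is not provable in ZFC, even for ultrafilters. This answers both parts of a question of T.~Benhamou.
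\end{abstract}

\section{Introduction}

Our subject is the following problem.

Let $P$ be a directed set with no largest element. Is the cofinality $\chi(P)$ the supremum of the set $\Sp(P)$ of regular cardinals which are Tukey reducible to $P$?

Part of the answer is easy. One always has $\sup\Sp(P)\leq\chi(P)$ and $\cf(\chi(P))\in\Sp(P)$, so equality holds when $\chi(P)$ is regular. Isbell \cite{I} proved that it holds whenever all singular cardinals $\leq\chi(P)$ are strong limits, and so under GCH. Benhamou \cite[Question 1.5]{B} asks whether the equality is a theorem of ZFC, and whether it is one at least for ultrafilters. He uses pcf theory to obtain ZFC restrictions; for instance, if $\sup\Sp(P)$ is singular, then its cofinality belongs to $\Sp(P)$. Other work on the spectrum can be found in \cite{GM} and \cite{G}.

We show that both answers are negative. No large cardinals are needed, and the spectrum can be as small as the easy restriction above allows (Theorem \ref{main}):

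\emph{Assume GCH and let $\lambda$ be singular. Then in some cofinality preserving extension there is a $\cf(\lambda)$--directed set $P$ with $\chi(P)=\lambda$ and $\Sp(P)=\{\cf(\lambda)\}$.}

A further c.c.c.\ forcing turns this into an ultrafilter (Corollary \ref{cor-uf}):

\emph{If moreover $\cf(\lambda)>\aleph_0$, then in some cofinality preserving extension there is a P-point $U$ on $\omega$ with $\chi(U)=\lambda$ and $\Sp(U)=\{\aleph_0,\cf(\lambda)\}$.}

Theorem \ref{wc} adapts the central step of Gitik and Shelah in \cite[Theorem 2.1]{GS}. They cover each initial segment of a sequence by a fixed small number of pcf generators, arrange the covers in a tree, and use weak compactness to glue them into one cover. With bounded sets in place of generators, their argument shows that a counterexample to Isbell's equality must carry covers of this kind which cannot be glued (Theorem \ref{wc}). Our forcing adds such covers, on $\cf(\lambda)$ many regular cardinals at once. Gluing remains possible in two weaker forms. It can be done along short sequences of conditions (Claim \ref{c-game}), and this gives distributivity. It can also be done for one piece at a time (Claim \ref{c-limit}), and this is the first step in removing a cardinal from the spectrum. No pcf theory is used.

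Several other ingredients have known models. The strategy in Claim \ref{c-game} follows the one for adding indexed squares \cite{CFM}. The factorization in Claim \ref{c-factor} is of Easton type. The proof of Claim \ref{c-limit} is akin to Todor\v{c}evi\'c's construction of a Kurepa tree without Aronszajn subtrees \cite{T}. The forcing of Section 3 is a nonlinear iteration in the style of Hechler \cite{H}.

We close the introduction with the definitions. Let $P$ be a directed set with no largest element. It is \emph{$\sigma$--directed} if all its subsets of size $<\sigma$ are bounded. Put
$$\chi(P)=\min\{|C| \mid C\text{ is cofinal in }P\}.$$
An infinite regular $\theta$ belongs to $\Sp(P)$, the \emph{Tukey spectrum}, iff there is a sequence $\l a_\xi\mid\xi<\theta\r$ in $P$ with no bounded subsequence of length $\theta$. Ultrafilters are ordered by $\supseteq$.

To see that $\cf(\chi(P))\in\Sp(P)$, write a cofinal set as an increasing union of sets $C_\xi$, $\xi<\cf(\chi(P))$, of size $<\chi(P)$, and take $a_\xi$ below no member of $C_\xi$.

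A subset of $P$ is \emph{$\mu$--bounded} if it is a union of at most $\mu$ bounded sets. If $\mu=\sup\Sp(P)<\chi(P)$, let
$$\nu(P)=\min\{|A| \mid A\subseteq P\text{ is not }\mu\text{--bounded}\}.$$

In a forcing notion, $q\leq p$ means that $q$ is stronger. Consider the following game. Player I names a condition and II plays an extension $p_0$ of it. Given $p_\zeta$, I extends it and II plays a further extension $p_{\zeta+1}$. At a limit $\zeta$, II has to play a lower bound $p_\zeta$. The forcing is \emph{$\kappa$--strategically closed} if II has a strategy which produces $p_\zeta$ for all $\zeta<\kappa$. For regular uncountable $\kappa$, such a forcing adds no sequences of ordinals of length $<\kappa$ and preserves stationary subsets of $\kappa$.

\section{Results on directed sets.}

\begin{theorem}\label{wc}
Let $P$ be a directed set with $\sup\Sp(P)<\chi(P)$. Then $\nu(P)$ is a regular cardinal above $\sup\Sp(P)$, and it is not weakly compact.
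\end{theorem}

\pr Put $\mu=\sup\Sp(P)$ and $\nu=\nu(P)$. Let $A=\{a_\xi\mid\xi<\nu\}$ be not $\mu$--bounded. Clearly $\nu>\mu$. If $\nu$ were singular, we could split $A$ into $\cf(\nu)$ smaller sets and dominate it by a set of size at most $\mu\cdot\cf(\nu)<\nu$. That set would be $\mu$--bounded, and hence so would $A$.

Suppose that $\nu$ is weakly compact. For each $\eta<\nu$ choose $\l b_{\eta,\epsilon}\mid\epsilon<\mu\r$ in $P$ and $c_\eta:\eta\to\mu$ with $a_\xi\leq b_{\eta,c_\eta(\xi)}$ for all $\xi<\eta$. The initial segments of the functions $c_\eta$ form a $\nu$--tree. Let $c:\nu\to\mu$ be a branch. For $\zeta<\nu$ pick $g(\zeta)\geq\zeta$ with $c\upr\zeta=c_{g(\zeta)}\upr\zeta$.

Fix $\epsilon<\mu$. As $\nu\notin\Sp(P)$, some $b_\epsilon$ is above $b_{g(\zeta),\epsilon}$ for unboundedly many $\zeta$. If $c(\xi)=\epsilon$, take such a $\zeta>\xi$. Then $a_\xi\leq b_{g(\zeta),\epsilon}\leq b_\epsilon$. So $A$ is $\mu$--bounded, a contradiction.
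\qd

\begin{theorem}\label{main}
Assume GCH. Let $\lambda$ be singular, $\sigma=\cf(\lambda)$, and let $\kappa$ be regular with $\sigma<\kappa<\lambda$. There is a $\kappa$--strategically closed forcing which preserves all cofinalities and adds a $\sigma$--directed partial order $P$ with
$$|P|=\chi(P)=\lambda,\qquad \Sp(P)=\{\sigma\},\qquad \nu(P)=\kappa.$$
\end{theorem}

\begin{remark}
A Mahlo $\kappa$ remains Mahlo after this forcing. So, if Mahlo cardinals are consistent, ``weakly compact'' cannot be replaced by ``Mahlo'' in Theorem \ref{wc}.
\end{remark}

\pr Fix a strictly increasing sequence $\l\kappa_i\mid i<\sigma\r$ of regular cardinals with $\kappa_0=\kappa$ and limit $\lambda$. The \emph{rank} $\rk(\alpha)$ of $\alpha<\lambda$ is the least $i$ with $\alpha<\kappa_i$. There are $\kappa_i$ ordinals of rank $i$.

A \emph{chain ideal} on an ordinal $\gamma$ is a family $\bigcup_{k<\sigma}\calP(e_k)$, where $\l e_k\mid k<\sigma\r$ is a weakly $\subseteq$--increasing sequence of subsets of $\gamma$. We say that such a sequence \emph{generates} the ideal. The ideal need not be proper, and it need not contain all singletons.

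We shall attach generic sets $X_i(\alpha)\subseteq\kappa_i$ to each $\alpha<\lambda$, and compare ordinals by inclusion of these sets. For $m<\sigma$, a condition in $\bP_m$ is a sequence $p=\l\gamma_i,L_i,W_i,x_i\mid m\leq i<\sigma\r$ such that
\begin{enumerate}
\item $\gamma_i<\kappa_i$ (the \emph{height}), and $L_i$ is a chain ideal on $\gamma_i$;
\item $W_i\subseteq\lambda$, $|W_i|<\kappa_i$, and $W_i\subseteq W_j$ for $i\leq j$;
\item $x_i:W_i\to L_i$, and $x_i(\alpha)=\emptyset$ whenever $\rk(\alpha)<i$.
\end{enumerate}
For $\alpha,\beta\in W^p_i$ set
$$\alpha\unlhd^p_i\beta\quad\text{iff}\quad x^p_j(\alpha)\subseteq x^p_j(\beta)\text{ for all }j\geq i.$$
Let $q\leq p$ iff for every $i$ with $m\leq i<\sigma$:
\begin{enumerate}
\item[(a)] $\gamma^q_i\geq\gamma^p_i$ and $L^q_i\cap\calP(\gamma^p_i)=L^p_i$;
\item[(b)] $W^q_i\supseteq W^p_i$, and $x^q_i(\alpha)\cap\gamma^p_i=x^p_i(\alpha)$ for $\alpha\in W^p_i$;
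\item[(c)] $\alpha\unlhd^p_i\beta$ implies $x^q_i(\alpha)\subseteq x^q_i(\beta)$.
\end{enumerate}
If $q\leq p$, then $\unlhd^q_i$ and $\unlhd^p_i$ agree on $W^p_i$, by (b) and (c) at the levels $j\geq i$. Hence $\leq$ is transitive. The forcing of the theorem is $\bP_0$.

There are two trivial ways to extend a condition. We may raise the heights and change nothing else. We may also keep the heights and the ideals and enlarge the functions $x_i$, subject only to 1--3. In particular, any $Y\subseteq\lambda$ of size $<\kappa_m$ can be put into all the $W_i$, with $\emptyset$ as every new value.

Let $H\subseteq\bP_m$ be generic. For $i\geq m$ and $\alpha,\beta<\lambda$ define
$$X_i(\alpha)=\bigcup\{x^p_i(\alpha)\mid p\in H,\ \alpha\in W^p_i\},$$
$$\alpha\unlhd_i\beta\quad\text{iff}\quad X_j(\alpha)\subseteq X_j(\beta)\text{ for all }j\geq i.$$
For $p\in H$ the following hold.
\begin{enumerate}
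\item[$(*)_1$] $X_i(\alpha)\cap\gamma^p_i=x^p_i(\alpha)$ for $\alpha\in W^p_i$, and $\unlhd_i$ agrees with $\unlhd^p_i$ on $W^p_i$.
\item[$(*)_2$] $X_i(\alpha)\cap\gamma^p_i\in L^p_i$ for \emph{every} $\alpha<\lambda$.
\end{enumerate}
For $(*)_2$, take $q\leq p$ in $H$ with $\alpha\in W^q_i$ and use (a). The order $P$ will be $(\lambda,\unlhd_0)$, with equivalent elements identified.

A \emph{cap} for $p\in\bP_m$ is a sequence $\l u_k\mid k<\sigma\r$ of members of $W^p_m$ such that $\rk(u_k)=k$ and, for each $i\geq m$, the sequence $\l x^p_i(u_k)\mid k<\sigma\r$ generates $L^p_i$. So a cap is $\unlhd^p_m$--increasing.

\begin{claim}\label{c-cap}
Let $p\in\bP_m$.
\begin{enumerate}
\item If $\l u_k\mid k<\sigma\r$ is a cap for $p$ and $\alpha\in W^p_i$, then $\alpha\unlhd^p_iu_k$ for all large enough $k$.
\item Suppose that for each $i\geq m$ the sequence $\l e_{i,k}\mid k<\sigma\r$ generates $L^p_i$, and $e_{i,k}=\emptyset$ for $k<i$. Then some $q\leq p$, with the same heights and ideals, has a cap with $x^q_i(u_k)=e_{i,k}$ for all $i,k$.
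\end{enumerate}
In particular, the conditions which have a cap are dense.
\end{claim}

\pr The first item holds because $\sigma$ is regular and fewer than $\sigma$ of the sets $x^p_j(\alpha)$ are nonempty.

For the second, choose $u_k$ of rank $k$, with $u_k\notin W^p_k$ when $k\geq m$. Put all the $u_k$ into every $W_i$ and set $x_i(u_k)=e_{i,k}$. For $i\leq k$ this is a new value. For $i>k$ it is $\emptyset$, as required by 3.

Finally, sequences as in the second item always exist, since the first $i$ terms of a generating sequence can be replaced by $\emptyset$.
\qdc

\begin{claim}\label{c-game}
$\bP_m$ is $\kappa_m$--strategically closed. Moreover, the strategy provides each $p_\zeta$ with a cap $\l u^\zeta_k\mid k<\sigma\r$ so that, in every play, $\l p_\zeta\mid\zeta<\sigma\r$ has a lower bound for which the diagonal $\l u^\zeta_\zeta\mid\zeta<\sigma\r$ is a cap.
\end{claim}

\pr A superscript $\zeta$ will refer to $p_\zeta$. Put $e^\zeta_{i,k}=x^\zeta_i(u^\zeta_k)$. Player II starts with any extension which has a cap, and maintains
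\begin{equation}\tag*{$(*)_3$}
e^\eta_{i,k}\cap\gamma^\zeta_i=e^\zeta_{i,k}\quad\text{and}\quad u^\zeta_k\unlhd^\eta_mu^\eta_k\qquad\text{for all }\zeta<\eta\text{ and all }i,k.
\end{equation}

Suppose that I plays $q\leq p_\zeta$. Let $\l d_{i,k}\mid k<\sigma\r$ generate $L^q_i$, with $d_{i,k}=\emptyset$ for $k<i$. Put
$$e_{i,k}=x^q_i(u^\zeta_k)\cup(d_{i,k}\setminus\gamma^\zeta_i).$$
These sets belong to $L^q_i$, increase with $k$ by (c), and are empty for $k<i$. Also $e_{i,k}\cap\gamma^\zeta_i=e^\zeta_{i,k}$. So by (a) they generate $L^q_i$. Apply Claim \ref{c-cap}(2) to $q$ and these sets to get $p_{\zeta+1}$ and its cap. Then $(*)_3$ holds for the pair $\zeta,\zeta+1$, and by transitivity for all earlier pairs.

Let $\eta<\kappa_m$ be a limit. Put
$$\gamma_i=\sup_{\zeta<\eta}\gamma^\zeta_i,\qquad W_i=\bigcup_{\zeta<\eta}W^\zeta_i,\qquad x_i(\alpha)=\bigcup\{x^\zeta_i(\alpha)\mid\zeta<\eta,\ \alpha\in W^\zeta_i\}.$$
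Then $\gamma_i$ and $|W_i|$ are below $\kappa_i$, and (b), (c) hold with respect to each $p_\zeta$. It remains to choose the ideals.

Let $L_i$ be generated by the sets $e_{i,k}=\bigcup_{\zeta<\eta}e^\zeta_{i,k}$. By $(*)_3$ we have $e_{i,k}\cap\gamma^\zeta_i=e^\zeta_{i,k}$, which gives (a). If $\alpha\unlhd^\zeta_iu^\zeta_k$, then $(*)_3$ gives $x^{\zeta'}_i(\alpha)\subseteq e^{\zeta'}_{i,k}$ for $\zeta\leq\zeta'<\eta$, and so $x_i(\alpha)\subseteq e_{i,k}$. Hence $x_i$ maps into $L_i$, by Claim \ref{c-cap}(1), and we have a lower bound. Apply Claim \ref{c-cap}(2) to it and to the sets $e_{i,k}$ to get $p_\eta$. Taking $\alpha=u^\zeta_k$ above shows that $(*)_3$ persists.

For the last assertion let $\eta=\sigma$ and keep the same $\gamma_i,W_i,x_i$. Put $v_\zeta=u^\zeta_\zeta$. For $\zeta,k\leq\zeta'<\sigma$, the relation $\unlhd^{\zeta'}_m$ satisfies
$$u^\zeta_k\unlhd u^{\zeta'}_k\unlhd v_{\zeta'}.$$
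So the sets $x_i(v_\zeta)$ increase with $\zeta$. Let $L'_i$ be the chain ideal which they generate. By Claim \ref{c-cap}(1), every $x_i(\alpha)$ is in $L'_i$. In particular $e^\zeta_{i,k}\in L'_i$, so $L^\zeta_i\subseteq L'_i$. Conversely, $x_i(v_{\zeta'})\cap\gamma^\zeta_i=e^\zeta_{i,\zeta'}\in L^\zeta_i$ for $\zeta'\geq\zeta$. So (a) holds for $L'_i$ as well. With the ideals $L'_i$ we obtain the required lower bound.
\qdc

\begin{claim}\label{c-small}
Let $H\subseteq\bP_m$ be generic, and let $Y\in V[H]$ be a subset of $\lambda$ of size $<\kappa_m$. Then:
\begin{enumerate}
\item $Y$ is $\sigma$--bounded in $(\lambda,\unlhd_m)$, and it is bounded if $|Y|<\sigma$;
\item there is $v$ of rank $m$ such that $v\ntrianglelefteq_m\alpha$ for all $\alpha\in Y$.
\end{enumerate}
\end{claim}

\pr By Claim \ref{c-game}, $Y\in V$ and it has size $<\kappa_m$ there. The conditions $p$ which have a cap and satisfy $Y\subseteq W^p_m$ are dense. So the first item follows from Claim \ref{c-cap}(1) and $(*)_1$.

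For the second, let $Y\subseteq W^p_m$ and $\gamma=\gamma^p_m$. Pick $v\notin W^p_m$ of rank $m$. Raise the height at level $m$ to $\gamma+1$, and add $\gamma$ to each generator of $L^p_m$. Put $v$ into all the $W_i$, with $x_m(v)=\{\gamma\}$ and $x_i(v)=\emptyset$ for $i>m$. Leave all other values unchanged. This extension of $p$ forces $\gamma\in X_m(v)\setminus X_m(\alpha)$ for every $\alpha\in Y$.
\qdc

Now let $\theta$ be regular with $\sigma<\theta<\lambda$. Let $m=m(\theta)$ be least with $\theta<\kappa_m$, and let $H\subseteq\bP_m$ be generic. Then $V[H]$ has no new $\theta$--sequences of ordinals. So $\theta^{<\theta}=\theta$ there.

In $V[H]$, let $\bS$ consist of the sequences $s=\l\gamma_i,L_i,W_i,x_i\mid i<m\r$ which satisfy 1--3. For $\alpha,\beta\in W^s_i$ put
$$\alpha\unlhd^s_i\beta\quad\text{iff}\quad\alpha\unlhd_m\beta\ \text{ and }\ x^s_j(\alpha)\subseteq x^s_j(\beta)\text{ for }i\leq j<m,$$
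and order $\bS$ by (a)--(c). If $m=0$, then $\bS$ is trivial.

Write $W^s=\bigcup_{i<m}W^s_i$. We have $m<\sigma<\theta$, and $\kappa_i\leq\theta$ for $i<m$. So $|W^s|<\theta$. Once each $L_i$ is represented by a generating sequence, $s$ is coded by fewer than $\theta$ ordinals. In particular $s\in V$.

\begin{claim}\label{c-factor}
$\bP_0$ is isomorphic to a dense subset of $\bP_m*\dot\bS$, and $\bS$ is $\theta^+$--c.c.\ in $V[H]$.
\end{claim}

\pr Send $p$ to $(p\upr[m,\sigma),\,p\upr m)$. By $(*)_1$, the first coordinate forces $\unlhd^{p\upr m}_i$ to equal $\unlhd^p_i$ for $i<m$. So the map is an order embedding. Given $(q,\dot s)$, extend $q$ so that it decides $\dot s=s$ and $W^s\subseteq W^q_m$. Then $s\cup q\in\bP_0$. So the range is dense.

Consider $\theta^+$ conditions in $\bS$. Using $\theta^{<\theta}=\theta$ and the $\Delta$--system lemma, find two of them with the same heights and ideals whose functions $(i,\alpha)\mapsto x_i(\alpha)$ agree where both are defined. Taking the unions of these functions gives a common extension.
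\qdc

Let $G\subseteq\bP_0$ be generic. By Claims \ref{c-game} and \ref{c-factor} we have:
\begin{enumerate}
\item[$(*)_4$] If $\theta$ is regular in $V$ and $\sigma<\theta<\lambda$, then the range of each $\theta$--sequence of ordinals in $V[G]$ is contained in a set of $V$ which has size at most $\theta$ in $V$.
\end{enumerate}
Suppose that a $V$--regular $\tau$ has cofinality $\theta<\tau$ in $V[G]$. Then $\theta$ is regular in $V$. Claim \ref{c-game} excludes $\theta<\kappa$, and $(*)_4$ excludes $\kappa\leq\theta<\lambda$. So $\tau>\lambda^+$, which is impossible since $|\bP_0|\leq2^\lambda=\lambda^+$. Thus all cofinalities are preserved.

Claim \ref{c-small} with $m=0$ shows that $P$ is $\sigma$--directed, that its subsets of size $<\kappa$ are $\sigma$--bounded, and that the set of ordinals of rank $0$ is not $\sigma$--bounded. Note that $\alpha\unlhd_0\beta$ implies $\alpha\unlhd_m\beta$. So by $(*)_4$ and Claim \ref{c-small}(2), no set of size $<\lambda$ is cofinal in $P$. Hence $|P|=\chi(P)=\lambda$ and $\sigma\in\Sp(P)$.

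Cardinals below $\sigma$ are not in $\Sp(P)$, by directedness. Cardinals above $\lambda$ are not in it, since $|P|=\lambda$. It remains to exclude a regular $\theta$ with $\sigma<\theta<\lambda$, and then $\nu(P)=\kappa$ follows as well. Fix such a $\theta$ and put $m=m(\theta)$.

\begin{claim}\label{c-limit}
For every sequence $\l a_\xi\mid\xi<\theta\r\in V[G]$ of ordinals below $\lambda$ there is $t_0<\lambda$ with the following property. For every $\vec\delta\in\prod_{i<m}\kappa_i$ there are unboundedly many $\xi<\theta$ such that
$$X_i(a_\xi)\cap\delta_i\subseteq X_i(t_0)\quad\text{for all }i<m.$$
\end{claim}

\pr Say that a pair $(\vec\delta,\beta)$ with $\beta<\theta$ \emph{refutes} $t$ if for each $\xi\geq\beta$ there is $i<m$ with $X_i(a_\xi)\cap\delta_i\not\subseteq X_i(t)$. All such pairs lie in $V$. Suppose that $p\in\bP_0$ forces every $t<\lambda$ to be refuted by some pair.

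Play $\sigma$ rounds of the game below $p$, with II following Claim \ref{c-game}. After $p_\zeta$ has been played, put $v_\zeta=u^\zeta_\zeta$. Let I play a condition which forces a specific pair $(\vec\delta^\zeta,\beta^\zeta)$ to refute $v_\zeta$, and whose height at each level $i<m$ is at least $\delta^\zeta_i$. Let $r$ be a lower bound of the play for which $\l v_\zeta\mid\zeta<\sigma\r$ is a cap. Put $\xi=\sup_{\zeta<\sigma}\beta^\zeta<\theta$.

Take a generic filter containing $r$. By $(*)_2$, we have $X_i(a_\xi)\cap\gamma^r_i\in L^r_i$ for each $i<m$. Since $m<\sigma$, there is a single $\zeta<\sigma$ such that
$$X_i(a_\xi)\cap\gamma^r_i\subseteq x^r_i(v_\zeta)\subseteq X_i(v_\zeta)\quad\text{for all }i<m.$$
But $\delta^\zeta_i\leq\gamma^r_i$ and $\xi\geq\beta^\zeta$. So $(\vec\delta^\zeta,\beta^\zeta)$ does not refute $v_\zeta$, a contradiction.
\qdc

\begin{claim}\label{c-calibre}
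$\theta\notin\Sp(P)$.
\end{claim}

\pr Suppose that $\l a_\xi\mid\xi<\theta\r\in V[G]$ has no $\unlhd_0$--bounded subsequence of length $\theta$. By $(*)_4$ and Claim \ref{c-small}(1), its range is $\sigma$--bounded for $\unlhd_m$. As $\theta>\sigma$ is regular, we may pass to a subsequence and assume that there is $u$ with $a_\xi\unlhd_mu$ for all $\xi$. In particular $m>0$. Let $t_0$ be given by Claim \ref{c-limit} for this subsequence.

Work in $V[H]$, where $H\subseteq\bP_m$ is the generic induced by $G$. Let $p\in\bS$ force all of the above about names $\dot a_\xi$ and the ordinals $u,t_0$. Take a large regular $\Theta$ and $N\prec H(\Theta)$ with $|N|=\theta$ and ${}^{<\theta}N\subseteq N$, which contains $\theta$, $\bS$, $\unlhd_m$, $p$, $t_0$ and the names involved. Then $H(\theta)\subseteq N$. By Claim \ref{c-small}(2) there is $v<\lambda$ such that
\begin{equation}\tag*{$(*)_5$}
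v\ntrianglelefteq_m\alpha\quad\text{for all }\alpha\in N\cap\lambda.
\end{equation}
Since $P$ is forced to be directed, there are $q\leq p$, $t\in W^q_0$ and $\beta<\theta$ such that $q$ forces
$$t_0,u,v\unlhd_0t\qquad\text{and}\qquad\dot a_\xi\ntrianglelefteq_0t\text{ for all }\xi\geq\beta.$$
In particular $u\unlhd_mt$ and $v\unlhd_mt$.

We first copy $q$ into $N$. Enumerate $W^q$ without repetitions as $\l\alpha_\zeta\mid\zeta<\eta\r$, where $\eta<\theta$. The following data belong to $N$:
\begin{itemize}
\item the heights of $q$, and generating sequences for its ideals;
\item the function $(i,\zeta)\mapsto x^q_i(\alpha_\zeta)$, defined when $\alpha_\zeta\in W^q_i$;
\item the relation $\{(\zeta,\zeta')\mid\alpha_\zeta\unlhd_m\alpha_{\zeta'}\}$;
\item the function $\{(\zeta,\alpha_\zeta)\mid\alpha_\zeta\in N\}$.
\end{itemize}
By elementarity there are a condition $q^*\leq p$ in $N$, with the heights and ideals of $q$, and a bijection $h:W^q\to W^{q^*}$ such that $h$ is the identity on $W^q\cap N$, $h$ preserves $\unlhd_m$, and for all $i<m$
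$$h[W^q_i]=W^{q^*}_i,\qquad x^{q^*}_i(h(\alpha))=x^q_i(\alpha)\ \text{ for }\alpha\in W^q_i.$$

Now use the property of $t_0$ with $\delta_i=\gamma^q_i$. By elementarity there are $r\leq q^*$ in $N$, $\xi\geq\beta$ and $a\in W^r_0$ such that $r$ forces
$$\dot a_\xi=a\qquad\text{and}\qquad X_i(a)\cap\gamma^q_i\subseteq X_i(t_0)\text{ for all }i<m.$$
Note that $W^r\subseteq N$ and $a\unlhd_mu\unlhd_mt$.

Define $r'$ as follows. It has the heights and ideals of $r$, and $W^{r'}_i=W^r_i\cup W^q_i$. For $\alpha\in W^r_i$ let $x^{r'}_i(\alpha)=x^r_i(\alpha)$. For $\alpha\in W^q_i$ let
$$x^{r'}_i(\alpha)=\begin{cases}
x^r_i(h(\alpha))\cup\bigl(x^r_i(a)\setminus\gamma^q_i\bigr)&\text{if }v\unlhd_m\alpha,\\
x^r_i(h(\alpha))&\text{otherwise.}
\end{cases}$$
If $\alpha\in W^q_i\cap N$, then $h(\alpha)=\alpha\in W^r_i$, and by $(*)_5$ the second case applies. So the two definitions agree. All the values lie in $L^r_i$. If $\alpha\in W^q_i\setminus N$, then $\alpha\geq\theta$, so $\rk(\alpha)\geq m$ and the rank requirement in 3 is vacuous. Hence $r'\in\bS$, and clearly $r'\leq r$.

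We check that $r'\leq q$. Clauses (a) and (b) follow from $r\leq q^*$ and the choice of $h$. For (c), let $\alpha\unlhd^q_i\alpha'$. Then $h(\alpha)\unlhd^{q^*}_ih(\alpha')$, and so $x^r_i(h(\alpha))\subseteq x^r_i(h(\alpha'))$. Also $\alpha\unlhd_m\alpha'$, so $v\unlhd_m\alpha$ implies $v\unlhd_m\alpha'$. Thus $x^{r'}_i(\alpha)\subseteq x^{r'}_i(\alpha')$.

Finally, let $i<m$. Since $v\unlhd_mt$, we have $x^{r'}_i(a)\setminus\gamma^q_i\subseteq x^{r'}_i(t)$. Since $r'$ extends both $r$ and $q$, it forces
$$X_i(a)\cap\gamma^q_i\subseteq X_i(t_0)\subseteq X_i(t).$$
So $x^{r'}_i(a)\cap\gamma^q_i\subseteq x^{r'}_i(t)$ as well. Together with $a\unlhd_mt$ this gives $a\unlhd^{r'}_0t$. By $(*)_1$, the condition $r'$ forces $\dot a_\xi\unlhd_0t$. This is impossible, since $r'\leq q$ and $\xi\geq\beta$.
\qdc

This completes the proof of the theorem.
\qd

\section{Applications.}

The first part of Benhamou's question is answered by applying Theorem \ref{main} in $L$ with $\lambda=\aleph_\omega$ and $\kappa=\aleph_1$.

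\begin{corollary}
If ZFC is consistent, then so is ZFC together with CH and the existence of a directed set $P$ with $\chi(P)=\aleph_\omega$ and $\Sp(P)=\{\aleph_0\}$.
\end{corollary}

We turn to ultrafilters.

\begin{lemma}\label{ccc}
Let $Q$ be directed, and let $\theta\notin\Sp(Q)$ be regular and uncountable. Then $\theta\notin\Sp(Q)$ in every c.c.c.\ extension.
\end{lemma}

\pr Let $r$ force that $\l\dot a_\xi\mid\xi<\theta\r$ is a sequence in $Q$. Choose $r_\xi\leq r$ forcing $\dot a_\xi=a_\xi$. Choose $Z\subseteq\theta$ of size $\theta$ such that $\{a_\xi\mid\xi\in Z\}$ is bounded. If $r$ forced the set of $\xi\in Z$ with $r_\xi$ in the generic to be bounded in $\theta$, then by the c.c.c.\ it would force a fixed bound, which is absurd. So some extension of $r$ forces this set to be unbounded.
\qd

\begin{theorem}\label{uf}
Let $Q$ be an $\aleph_1$--directed partial order with $|Q|=\chi(Q)=\lambda=\lambda^{\aleph_0}$. Some c.c.c.\ forcing adds a P-point $U$ on $\omega$ with $\chi(U)=2^{\aleph_0}=\lambda$ and
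$$\Sp(U)\subseteq\{\aleph_0\}\cup\Sp(Q)^V.$$
\end{theorem}

\pr By recursion on $\alpha<\lambda$ we shall choose a \emph{label} $q_\alpha\in Q$ and a name $\dot y_\alpha$. First we describe the forcing which they determine.

Put $M_\alpha=\emptyset$ for even $\alpha$, and $M_\alpha=\{\beta<\alpha\mid q_\beta\leq q_\alpha\}$ for odd $\alpha$. Call $D\subseteq\lambda$ \emph{closed} if $M_\alpha\subseteq D$ for all $\alpha\in D$. Every ordinal $\leq\lambda$ and every $M_\alpha$ is closed.

For closed $D$, let $\bR_D$ consist of the finite functions $r$ with $\dom(r)\subseteq D$ and $r(\alpha)=(s^r_\alpha,F^r_\alpha)$, where $s^r_\alpha\in{}^{<\omega}2$ and $F^r_\alpha$ is a finite set of odd members of $M_\alpha$. Let
$$\dot m_\alpha=\{(\check n,r)\mid\dom(r)=\{\alpha\},\ s^r_\alpha(n)=1\}.$$
The name $\dot y_\alpha$ will be an $\bR_{M_\alpha}$--name for a subset of $\omega$. Define $r'\leq r$ iff $\dom(r')\supseteq\dom(r)$ and for every $\alpha\in\dom(r)$:
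\begin{enumerate}
\item $s^{r'}_\alpha\supseteq s^r_\alpha$ and $F^{r'}_\alpha\supseteq F^r_\alpha$;
\item if $n\geq|s^r_\alpha|$ and $s^{r'}_\alpha(n)=1$, then $r'\upr M_\alpha$ forces in $\bR_{M_\alpha}$ that $n\in\dot y_\alpha$ and that $n\in\dot m_\delta$ for all $\delta\in F^r_\alpha$.
\end{enumerate}
Restriction to a closed set preserves this relation, and it follows that $\leq$ is transitive.

Let $D\subseteq D'$ be closed, $r\in\bR_{D'}$, and $r_0\leq r\upr D$ in $\bR_D$. Then $r_0\cup r\upr(D'\setminus D)$ extends both $r$ and $r_0$. So $\bR_D$ is a complete suborder of $\bR_{D'}$, and $r\upr D$ is a reduction of $r$. Two conditions with the same $s_\alpha$ at all common coordinates are compatible. So each $\bR_D$ is c.c.c., by the $\Delta$--system lemma. The forcing of the theorem is $\bR_\lambda$.

Now we make the choices. For even $\alpha$ let $\dot y_\alpha=\check\omega$, and choose the labels so that each member of $Q$ labels some even ordinal.

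Let $\mathcal N$ be the set of all countable sets of pairs $(\check n,r)$, where $r$ is a finite partial function from $\lambda$ to ${}^{<\omega}2\times[\lambda]^{<\omega}$. Then $|\mathcal N|=\lambda$. Assign members of $\mathcal N\times Q$ to the odd ordinals so that each is assigned unboundedly often. We maintain:
\begin{enumerate}
\item[$(\dagger)_\alpha$] $\bR_\alpha$ forces that every finite intersection of sets $m_\beta$, with $\beta<\alpha$ odd, is infinite.
\end{enumerate}
This passes trivially through limit and even stages.

Let $\alpha$ be odd, with the pair $(\dot a,q)$ assigned to it. If $\dot a$ is not an $\bR_\alpha$--name, replace it by $\check\omega$. By $(\dagger)_\alpha$ and the c.c.c., there is an $\bR_\alpha$--name $\dot y_\alpha\in\mathcal N$ which is forced to be either $a$ or $\omega\setminus a$, and to have infinite intersection with each of the finite intersections in $(\dagger)_\alpha$. Choose $q_\alpha$ above $q$ and above the labels of the countably many ordinals in the domains of the conditions occurring in $\dot y_\alpha$. Then $\dot y_\alpha$ is an $\bR_{M_\alpha}$--name.

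To check $(\dagger)_{\alpha+1}$, let $r\in\bR_{\alpha+1}$ with $\alpha\in\dom(r)$, and let $E\subseteq\alpha$ be a finite set of odd ordinals. There are arbitrarily large $n\geq|s^r_\alpha|$ for which some $r_1\leq r\upr\alpha$ in $\bR_\alpha$ forces that $n\in\dot y_\alpha$ and that $n\in\dot m_\delta$ for all $\delta\in E\cup F^r_\alpha$. The reduction $r_1\upr M_\alpha$ already forces this for $\dot y_\alpha$ and for $\delta\in F^r_\alpha$. So we may extend $s^r_\alpha$ by zeros followed by a $1$ at $n$. Together with $r_1$, this gives an extension of $r$ which forces $n\in\dot m_\alpha\cap\bigcap_{\delta\in E}\dot m_\delta$.

Let $K\subseteq\bR_\lambda$ be generic. By density, for odd $\alpha$ we have $m_\alpha\subseteq^*y_\alpha$, and $m_\alpha\subseteq^*m_\delta$ for all odd $\delta\in M_\alpha$. The bookkeeping then gives:
\begin{enumerate}
\item[$(\ddagger)$] For all $\beta<\lambda$ and $q\in Q$ there is an odd $\alpha$ such that $m_\alpha\subseteq^*m_\delta$ for every odd $\delta<\beta$ with $q_\delta\leq q$.
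\end{enumerate}
Put
$$U=\{b\subseteq\omega\mid m_\alpha\subseteq^*b\text{ for some odd }\alpha\}.$$
Each countable subset of $\lambda$ in $V[K]$ is covered by a countable set of $V$. So it is bounded in $\lambda$, and its labels are bounded in $Q$. By $(\ddagger)$, $U$ is a filter and each of its countable subsets has a pseudo-intersection in $U$. Every $a\subseteq\omega$ has a name in $\mathcal N$, and this is an $\bR_\alpha$--name for all large $\alpha<\lambda$. So $a$ or its complement is some $y_\alpha$ with $\alpha$ odd. Hence $U$ is a P-point, and $2^{\aleph_0}\leq\lambda$.

Let us show that $\chi(U)=\lambda$. Suppose that $B\subseteq U$ has size $<\lambda$. By the c.c.c.\ there is a set $Y\in V$ of fewer than $\lambda$ odd ordinals such that each member of $B$ almost contains $m_\alpha$ for some $\alpha\in Y$. The set
$$D=\{\beta<\lambda\mid q_\beta\leq q_\alpha\text{ for some }\alpha\in Y\}$$
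is closed. As $\chi(Q)=\lambda$, some even $\gamma$ lies outside $D$. Then $D\cup\{\gamma\}$ is closed, and $\bR_{D\cup\{\gamma\}}$ is the product of $\bR_D$ and Cohen forcing. So $m_\gamma$ splits every $m_\alpha$ with $\alpha\in Y$. Thus neither $m_\gamma$ nor its complement contains a member of $B$, and $B$ is not a base for $U$.

Finally, let $\theta\notin\Sp(Q)^V$ be regular and uncountable. Then $\theta\neq\cf(\lambda)$. Given $\l b_\xi\mid\xi<\theta\r$ in $U$, choose odd $\delta_\xi$ with $m_{\delta_\xi}\subseteq^*b_\xi$. Passing to a subsequence, we may assume that all the $\delta_\xi$ are below some $\beta<\lambda$. By Lemma \ref{ccc} we may also assume that their labels are all below some $q\in Q$. By $(\ddagger)$, one $m_\alpha\in U$ is almost contained in every $b_\xi$. For some $n$, the set $m_\alpha\setminus n\in U$ is contained in $\theta$ many of the $b_\xi$. So $\theta\notin\Sp(U)$.
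\qd

This settles the second part of the question.

\begin{corollary}\label{cor-uf}
Assume GCH and let $\lambda$ be singular of uncountable cofinality. In some cofinality preserving extension there is a P-point $U$ on $\omega$ with $\chi(U)=\lambda$ and $\Sp(U)=\{\aleph_0,\cf(\lambda)\}$.
\end{corollary}

\pr The forcing of Theorem \ref{main} adds no countable sequences of ordinals, so $\lambda^{\aleph_0}=\lambda$ after it. Apply Theorem \ref{uf} there with $Q=P$. The sets $\omega\setminus n$ show that $\aleph_0\in\Sp(U)$, and $\cf(\lambda)=\cf(\chi(U))\in\Sp(U)$.
\qd

The same gap can occur for eventual domination.

\begin{corollary}
Assume GCH and let $\lambda$ be singular of uncountable cofinality. In some cofinality preserving extension, $\mathfrak d=\lambda$ and $\Sp({}^\omega\omega,\leq^*)=\{\cf(\lambda)\}$.
\end{corollary}

\pr Hechler \cite{H} proved that every $\aleph_1$--directed partial order with no largest element is isomorphic, in some c.c.c.\ extension, to a cofinal subset of $({}^\omega\omega,\leq^*)$. Apply this to the order $P$ of Theorem \ref{main}. A c.c.c.\ forcing preserves $\chi(P)=\lambda$, and a cofinal subset has the same cofinality and spectrum as the whole order. Lemma \ref{ccc} excludes the uncountable regular cardinals other than $\cf(\lambda)$. The cardinal $\aleph_0$ is excluded because $({}^\omega\omega,\leq^*)$ is $\aleph_1$--directed.
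\qd

\section{Concluding remarks and open problems.}

By Isbell's theorem, a counterexample requires a singular cardinal which is not a strong limit. Our models contain much more structure than that.

\medskip\noindent
\textbf{Question 1.} \emph{Is it consistent that $2^{\aleph_0}>\aleph_\omega$ and yet $\chi(P)=\sup\Sp(P)$ for every directed set $P$ with no largest element?}

\medskip
Theorem \ref{wc} uses compactness only at the single cardinal $\nu(P)$.

\medskip\noindent
\textbf{Question 2.} \emph{Let $\kappa$ be strongly compact and $\sup\Sp(P)<\kappa$. Must $\chi(P)<\kappa$?}

\medskip
Theorem \ref{main} supplies examples with any prescribed degree of directedness, but we have converted them only into ultrafilters on $\omega$.

\medskip\noindent
\textbf{Question 3.} \emph{Can a normal ultrafilter $U$ on a measurable cardinal satisfy $\sup\Sp(U)<\chi(U)$?}

\end{document}
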